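\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\inv}{^{-1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\powers}[1]{[\kern-1pt[{#1}]\kern-1pt]}
\newcommand{\nov}[1]{(\kern-1.7pt({#1})\kern-1.7pt)}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\R}{R_*}
\renewcommand{\phi}{\varphi}

\numberwithin{section}{part}
\numberwithin{equation}{section}

\begin{document}

\title[Finite domination over strongly group-graded rings]
{Finite domination and \textsc{Novikov} homology over strongly group-graded rings}
\author{Claude}
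\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $G$ be a group of type $F_\infty$ and $R$ a strongly $G$-graded ring. To each path in $G$ we attach a \textsc{Novikov} module. We prove that a bounded complex of finitely generated projective $R$-modules is finitely dominated over the identity component $R_e$ precisely when its \textsc{Novikov} homology vanishes along all asymptotically geodesic paths. Geodesic rays suffice if $R_e$ is Noetherian or $G$ is almost convex, and finitely many rays suffice if $G$ is virtually polycyclic. For $G=\bZ^n$ we determine all finite families of rational cones whose \textsc{Novikov} rings detect finite domination; the smallest have $n+1$ members. The eight-ring theorem of \textsc{H\"uttemann} and \textsc{Steers} for $\bZ^2$ is a special case.
\end{abstract}

\maketitle
\tableofcontents

\part{Finite domination over strongly $G$-graded rings}

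\section{Introduction}

Let $A\subseteq R$ be unital rings; modules are right modules unless stated otherwise. A bounded complex of projective $R$-modules is called \emph{$A$-finitely dominated} if, over $A$, it has the homotopy type of a bounded complex of finitely generated projective modules. It is equivalent to ask that it be a homotopy retract of such a complex \cite[Proposition~3.2]{Ran85}.

Now let $R=\bigoplus_{g\in G}R_g$ be graded by a group $G$ with neutral element $e$. The grading is \emph{strong} if $R_gR_h=R_{gh}$ for all $g,h$. Examples are \textsc{Laurent} polynomial rings, crossed products, and the group ring of any group mapping onto $G$. One would like to recognise $R_e$-finite domination by the vanishing of homology. For $G=\bZ$ this was achieved by \textsc{Ranicki} for \textsc{Laurent} polynomial rings, and by \textsc{H\"uttemann} and \textsc{Steers} in general.

\begin{theorem}[{\textsc{Ranicki} \cite[Theorem~2]{Ran95}, \textsc{H\"uttemann} and \textsc{Steers} \cite[Theorem~1.3]{HS1}}]
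\label{thm:one}
A bounded complex of finitely generated free modules over a strongly $\bZ$-graded ring $R$ is $R_0$-finitely dominated precisely when it becomes acyclic over each of the rings
\[
\R\nov{t}=\bigcup_{n}\prod_{k\ge -n}R_k \qquad\text{and}\qquad \R\nov{t\inv}=\bigcup_{n}\prod_{k\le n}R_k\ .
\]
\end{theorem}

In rank two the half-lines are replaced by half-planes and quadrants.

\begin{theorem}[{\textsc{H\"uttemann} and \textsc{Steers} \cite{HS2}}]
\label{thm:two}
A bounded complex of finitely generated free modules over a strongly $\bZ^2$-graded ring $R$ is $R_{(0,0)}$-finitely dominated precisely when it becomes acyclic over each of the eight rings
\[
\R[x,x\inv]\nov{y^{\epsilon}}\ ,\quad \R[y,y\inv]\nov{x^{\epsilon}}\ ,\quad \R\nov{x^{\epsilon},y^{\epsilon'}}\qquad(\epsilon,\epsilon'=\pm1)\ .
\]
\end{theorem}

More is known for special rings. \textsc{H\"uttemann} and \textsc{Quinn} treat \textsc{Laurent} polynomial rings in any number of variables, by iteration \cite{HQ1} and by means of cones \cite{HQ2}. For group rings graded by an abelian quotient there is the theory of $\Sigma$-invariants and its interpretation through \textsc{Novikov} homology, see \cite{BR,Sik,Sch,FGS}. \textsc{Bieri} and \textsc{Geoghegan} \cite{BG} extend this to modules over a group acting cocompactly, with discrete orbits, on a proper CAT(0) space. Their coefficients are modules, no longer rings, and are defined by horoballs. \textsc{Klinge} \cite{Kl} characterises finite generation of the kernel of a map onto a nilpotent group, and raises the question of more general quotients.

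\section{The main theorem}

We give a criterion for every strongly graded ring whose grading group is of type $F_\infty$. (A group is of type $F_n$ if it has a classifying space with finite $n$-skeleton, and of type $F_\infty$ if this holds for all $n$.) Such a group need not have any characters, so directions are specified by paths.

For a finite word $u$ with letters in $G$ we write $|u|$ for its length and $\bar u\in G$ for its value. The set of finite words with letters in $S\subseteq G$ is $S^*$, and subwords always consist of consecutive letters. A \emph{path} $\gamma$ is an infinite word $s_1s_2\cdots$ with letters in a finite subset of $G$. Its \emph{vertices} are $\gamma_k=(s_1\cdots s_k)\inv$, so that $\gamma_0=e$ and $\gamma_{k-1}=s_k\gamma_k$. We call $\gamma$ a \emph{ray} if, for each $g\in G$, the subwords with value $g$ have bounded length.

\begin{definition}
Let $z$ be a central indeterminate. Let $R\{\gamma\}$ consist of those $\sum_k x_kz^k\in R\powers z$ for which there is a finite set $B\subseteq G$ with $x_k\in\bigoplus_{b\in B}R_{b\gamma_k}$ for all $k$. This is a left $R[z]$-module. The \emph{\textsc{Novikov} module} of $\gamma$ is the left $R$-module
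\[
\R\nov\gamma=R\{\gamma\}/(1-z)R\{\gamma\}\ .
\]
\end{definition}

For a ray one can put $z=1$, and obtains the module of formal series supported near $\gamma$ (Lemma~\ref{lem:ray}):
\begin{equation}
\label{eq:series}
\R\nov\gamma\ \cong\bigcup_{B\subseteq G\text{ finite}}\ \ \prod_{g\in B\cdot\{\gamma_0,\gamma_1,\dots\}}R_g\ .
\end{equation}
If $t\in G$ has infinite order we write $\R\nov t$ for the module of the ray with vertices $t^k$. This agrees with the notation of Theorem~\ref{thm:one}.

Let $S=S\inv$ be a finite generating set of $G$. A word in $S^*$ is \emph{geodesic} if no shorter word in $S^*$ has the same value. A path with letters in $S$ is a \emph{geodesic ray} if all its subwords are geodesic. It is \emph{asymptotically geodesic} if each non-geodesic word occurs in it only finitely often.

\begin{theorem}
\label{thm:main}
Let $G$ be a group of type $F_\infty$ with finite generating set $S=S\inv$. Let $R$ be a strongly $G$-graded ring and $C$ a bounded complex of finitely generated projective $R$-modules. Then $C$ is $R_e$-finitely dominated if and only if $C\otimes_R\R\nov\gamma$ is acyclic for every asymptotically geodesic path $\gamma$.

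It suffices to consider geodesic rays if $R_e$ is right Noetherian, or if $G$ is almost convex with respect to $S$.
\end{theorem}

Almost convexity is due to \textsc{Cannon} \cite{Can}. We use a version which allows other length functions as well as group extensions.

\begin{definition}
\label{def:ac}
Let $Q$ be a group with finite generating set $S=S\inv$. A function $\ell\colon Q\to\bN$ is an \emph{almost convex length} if the following hold.
\begin{enumerate}
\item[(L1)] The fibres of $\ell$ are finite, $\ell(e)=0$ and $\ell(gg')\le\ell(g)+\ell(g')$.
\item[(L2)] Every $g\ne e$ can be written as $sg'$ with $s\in S$ and $\ell(g')<\ell(g)$.
\item[(L3)] There is $K\ge1$ such that for all $g\in Q$ and $u\in S^*$ with $|u|\le3$ there is $p\in S^*$ with $\bar p=\bar u$, $|p|\le K$ and $\ell(\bar qg)\le\max\{\ell(g),\ell(\bar ug)\}$ for all suffixes $q$ of $p$.
\end{enumerate}
An \emph{almost convex series} of $G$ is a subnormal series $G=G_0\rhd\dots\rhd G_r=\{e\}$ together with finite sets $S_i=S_i\inv\subseteq G_i$ whose images generate $G_i/G_{i+1}$, and almost convex lengths $\ell_i$ on these quotients. A word or path is \emph{straight} if, for some $i$, its letters lie in $S_i$ and all its subwords $u$ satisfy $|u|\le\ell_i(\bar uG_{i+1})$.
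\end{definition}

Straight paths are rays. A group is almost convex in \textsc{Cannon}'s sense if word length satisfies (L3), and then ``straight'' means ``geodesic''. This applies to hyperbolic groups with any $S$, by thinness of triangles. Every CAT(0) group has an almost convex length (Lemma~\ref{lem:cat}). Thus all iterated extensions of hyperbolic and CAT(0) groups have almost convex series.

We prove Theorem~\ref{thm:main} one degree at a time. A bounded below complex of projective modules has \emph{finite $m$-type} if it is homotopy equivalent to a bounded below complex of projective modules which are finitely generated in degrees $\le m$.

\begin{theorem}
\label{thm:precise}
Let $m\ge0$, let $G$ be of type $F_{m+1}$ with finite generating set $S=S\inv$, and let $R$ be strongly $G$-graded. Let $C$ be a non-negative complex of projective $R$-modules, finitely generated in degrees $\le m$. Let $\Omega$ be one of the following sets:
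\begin{enumerate}
\item[(a)] the asymptotically geodesic paths;
\item[(b)] the geodesic rays, provided $R_e$ is right Noetherian;
\item[(c)] the straight rays of an almost convex series of $G$.
\end{enumerate}
Then the following are equivalent.
\begin{enumerate}
\item The complex $C$ has finite $m$-type over $R_e$.
\item $H_i(C\otimes_R\R\nov\gamma)=0$ for all $i\le m$ and all paths $\gamma$.
\item $H_i(C\otimes_R\R\nov\gamma)=0$ for all $i\le m$ and all $\gamma\in\Omega$.
\end{enumerate}
\end{theorem}

The hypothesis $F_{m+1}$ cannot in general be weakened to $F_m$, see \S\ref{sec:abels}. We do not know whether geodesic rays suffice for all $G$ and all $R$.

For a hyperbolic group, \eqref{eq:series} shows that the module of a geodesic ray depends only on its end point, so there is one condition for each point of the boundary. For a series with finite and infinite cyclic factors, the former contribute no straight rays and the latter two each. Hence:

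\begin{corollary}
Let $G$ be virtually polycyclic. Choose a subnormal series with finite or infinite cyclic factors, and let $t_1,\dots,t_h\in G$ lift generators of the infinite ones. A bounded complex $C$ of finitely generated projective modules over a strongly $G$-graded ring $R$ is $R_e$-finitely dominated if and only if the $2h$ complexes $C\otimes_R\R\nov{t_i}$ and $C\otimes_R\R\nov{t_i\inv}$ are acyclic.
\end{corollary}

For \textsc{Laurent} polynomial rings this is a variant of the iterative criterion of \cite{HQ1}. Applying Theorem~\ref{thm:precise} to a resolution of the trivial module gives a criterion of \textsc{Bieri}--\textsc{Renz}--\textsc{Sikorav} type with no commutativity or curvature assumption on the quotient.

\begin{corollary}
Let $\pi\colon\Gamma\to G$ be a surjection from a group of type $FP_m$ to a group of type $F_{m+1}$. Grade $R=\bZ\Gamma$ by $\pi$, and let $\Omega$ be as in {\rm(a)} or {\rm(c)}. Then $\ker\pi$ is of type $FP_m$ if and only if $H_i(\Gamma;\R\nov\gamma)=0$ for all $i\le m$ and $\gamma\in\Omega$.
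\end{corollary}

For $G=\bZ^n$, $n\ge1$, we can also say exactly which families of rings like those in Theorem~\ref{thm:two} will do. Given a linear form $\chi\neq0$ on $\bR^n$, let $\widehat R_\chi$ be the ring of series $\sum_g r_g$, $r_g\in R_g$, whose support meets each half-space $\{\chi\le c\}$ in a finite set. By a \emph{cone} we mean a convex cone $T\subset\bR^n$ which is generated by finitely many lattice vectors and is not a linear subspace. Put
\[
T^+=\{\chi\mid \chi(t)>0\text{ for all }t\in T\setminus(-T)\}\ .
\]
This non-empty set consists of the forms which vanish on the generators lying in $-T$ and are positive on the other generators. For $\chi\in T^+$ let $\R\nov T$ be the subring of $\widehat R_\chi$ of series supported in finitely many lattice translates of $T$. It is independent of $\chi$, since on $T$ any two members of $T^+$ are bounded by constant multiples of each other.

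\begin{theorem}
\label{thm:cones}
For cones $T_1,\dots,T_p$ in $\bR^n$ the following are equivalent.
\begin{enumerate}
\item For every strongly $\bZ^n$-graded ring $R$, a bounded complex $C$ of finitely generated projective $R$-modules is $R_0$-finitely dominated if and only if all the complexes $C\otimes_R\R\nov{T_j}$ are acyclic.
\item Every non-zero linear form lies in some $T_j^+$.
\end{enumerate}
The least number of cones in such a family is $n+1$.
\end{theorem}

The four quadrants and four coordinate half-planes in $\bR^2$ satisfy (2), which gives Theorem~\ref{thm:two}. The half-lines through $(1,0)$, $(0,1)$ and $(-1,-1)$ also satisfy (2). So the eight rings can be replaced by three.

\subsection*{Structure of the paper}
The rest of this part collects preliminaries. Part~\ref{part:if} proves that vanishing implies finiteness. The obstruction to passing from finite $(m-1)$-type to finite $m$-type is an $R_e$-module on which $R$ acts up to finitely generated errors. We show that it is finitely generated under this approximate action, and that \textsc{Novikov} homology controls its orbits along paths. \textsc{K\H onig}'s lemma then makes it finitely generated over $R_e$. Part~\ref{part:onlyif} contains the converse and the two sharpness statements.

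\section{Strongly graded rings and \textsc{Novikov} modules}

From now on $R$ is strongly $G$-graded and $A=R_e$. For each $g$ there is a \emph{partition of unity} $1=\sum_ja_jb_j$ with $a_j\in R_{g\inv}$ and $b_j\in R_g$. Each $R_g$ is a finitely generated projective $A$-module, and multiplication $R_g\otimes_AR_{g'}\to R_{gg'}$ is bijective \cite{Dade}. In particular, projective $R$-modules are projective over $A$. For any $R$-module $M$, multiplication
\begin{equation}
\label{eq:mult}
M\otimes_AR_g\longrightarrow M
\end{equation}
is bijective, with inverse $x\mapsto\sum_jxa_j\otimes b_j$.

A subset of an $A$-module is \emph{small} if it lies in a finitely generated $A$-submodule. If $V\subseteq M$ is a finitely generated $A$-submodule, then so is $VR_g$.

Let $f\colon M\to M'$ be an $A$-linear map between $R$-modules. Under \eqref{eq:mult} the map $f\otimes\id$ becomes an $A$-linear map $f^g\colon M\to M'$, and
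\begin{equation}
\label{eq:translate}
f^g(xr)=f(x)r\quad(r\in R_g)\ ,\qquad f^g(x)r'=f(xr')\quad(r'\in R_{g\inv})\ .
\end{equation}
The assignment $f\mapsto f^g$ respects sums and composition, and fixes $R$-linear maps.

Let $\gamma=s_1s_2\cdots$ be a path. Call $\sum x_kz^k\in M\powers z$ \emph{controlled} if there is a finitely generated $A$-submodule $V\subseteq M$ with $x_k\in VR_{\gamma_k}$ for all $k$. The controlled series form a subgroup $M\{\gamma\}$, which for $M=R$ is the one defined earlier. It is stable under $z$, because $VR_{\gamma_{k-1}}=(VR_{s_k})R_{\gamma_k}$ and only finitely many letters occur. For $f$ as above put
\[
\hat f\Big(\sum x_kz^k\Big)=\sum f^{\gamma_k}(x_k)z^k\ .
\]

\begin{lemma}
\label{lem:controlled}
\begin{enumerate}
\item The map $\hat f$ preserves controlled series. If $f$ has small image, then $\hat f$ sends every series to a controlled one.
\item For a complex $C$ of projective $R$-modules there is an exact sequence of complexes
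\[
0\longrightarrow C\{\gamma\}\xrightarrow{\,1-z\,}C\{\gamma\}\longrightarrow C\otimes_R\R\nov\gamma\longrightarrow0\ .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from $f^g(VR_g)=f(V)R_g$. The natural map $M\otimes_RR\{\gamma\}\to M\{\gamma\}$ is bijective for $M=R$. Both sides commute with direct sums, since a small subset of a direct sum lies in a finite subsum. So the map is bijective for projective $M$. This gives (2), as $1-z$ is injective on power series.
\end{proof}

\begin{lemma}
\label{lem:ray}
If $\gamma$ is a ray, then $\sum x_kz^k\mapsto\sum x_k$ induces the isomorphism \eqref{eq:series}.
\end{lemma}

\begin{proof}
For finite $B$, each $g$ lies in $B\gamma_k$ for only finitely many $k$. So the map is defined on $R\{\gamma\}$. It is visibly onto and kills $(1-z)R\{\gamma\}$. Suppose that $\sum x_k=0$, with $x_k$ supported in $B\gamma_k$, and put $y_k=\sum_{i\le k}x_i=-\sum_{j>k}x_j$. An element of the support of $y_k$ has the form $b\gamma_i=b'\gamma_j$ with $i\le k<j$ and $b,b'\in B$. Then $s_{i+1}\cdots s_j$ has value $b\inv b'$, so $j-i$ is bounded independently of $k$. Since $b\gamma_i=bs_{i+1}\cdots s_k\gamma_k$, the series $y=\sum y_kz^k$ is controlled, and $(1-z)y=\sum x_kz^k$.
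\end{proof}

\section{Complexes of finite type}

In this section all complexes are bounded below and consist of projective modules over some ring. The two lemmas are standard, compare \cite{Wall}.

\begin{lemma}
\label{lem:wall}
Suppose that $D_i$ is finitely generated for $i<m$. Then $D$ has finite $m$-type if and only if $D_m/dD_{m+1}$ is finitely generated.
\end{lemma}

\begin{proof}
If $D$ has finite $m$-type, then $\id=\phi+dh+hd$ with $\phi(D_m)$ small. The small module $\phi(D_m)+h(D_{m-1})$ maps onto $D_m/dD_{m+1}$.

Conversely, choose a finitely generated free module $F$ and $f\colon F\to D_m$ such that $(f,-d)\colon F\oplus D_{m+1}\to D_m$ is onto. Its kernel $E$ is projective. The complex
\[
\cdots\to D_{m+2}\xrightarrow{(0,d)}E\xrightarrow{\mathrm{pr}_1}F\xrightarrow{df}D_{m-1}\to\cdots
\]
maps to $D$ by $\mathrm{pr}_2$, $f$ and identities. This map identifies the kernel and cokernel of $E\to F$ with those of $D_{m+1}\to D_m$. It is therefore a quasi-isomorphism, hence a homotopy equivalence.
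\end{proof}

Applied repeatedly, the proof shows that a non-negative complex of finite $m$-type has a non-negative model which is finitely generated in degrees $\le m$.

\begin{lemma}
\label{lem:type}
Let $0\to X'\to X\to X''\to0$ be an exact sequence of complexes.
\begin{enumerate}
\item If $X'$ and $X''$ have finite $m$-type, so does $X$.
\item If $X$ has finite $m$-type and $X''$ has finite $(m+1)$-type, then $X'$ has finite $m$-type.
\end{enumerate}
Moreover, a complex vanishing in degrees $>m$ is finitely dominated if and only if it has finite $m$-type.
\end{lemma}

\begin{proof}
The sequence splits in each degree. So $X$ is the mapping cone of a map from the desuspension of $X''$ to $X'$, and $X'$ is homotopy equivalent to the desuspended mapping cone of $X\to X''$. Substituting finitely generated models gives (1) and (2). Finally, if $C$ vanishes above degree $m$, a homotopy equivalence $C\to D$ lands in the $m$-skeleton of $D$. So $C$ is a homotopy retract of that skeleton.
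\end{proof}

\part{Vanishing of \textsc{Novikov} homology implies finite domination}
\label{part:if}

\section{The obstruction module}
\label{sec:obstruction}

In \S\S\ref{sec:obstruction}--\ref{sec:konig} we prove that (3) implies (1) in Theorem~\ref{thm:precise}, and we keep the hypotheses of that theorem. By induction on $m$ we may assume that $C$ has finite $(m-1)$-type over $A$; for $m=0$ this is no condition. Choose a non-negative complex $D$ of projective $A$-modules, finitely generated in degrees $<m$, and $A$-linear chain maps $\alpha\colon C\to D$ and $\beta\colon D\to C$ with $A$-linear homotopies
\[
\phi:=\beta\alpha=\id-dh-hd\ ,\qquad\alpha\beta=\id-dh'-h'd\ .
\]
Put $N=D_m/dD_{m+1}$ and $M=C_m/dC_{m+1}$. By Lemma~\ref{lem:wall}, \emph{we have to show that $N$ is a finitely generated $A$-module.} ``Submodule'' will mean $A$-submodule.

The maps $\alpha$ and $\beta$ induce maps between the $R$-module $M$ and the $A$-module $N$, with $\beta\alpha=\id-hd$ on $M$ and $\alpha\beta=\id-h'd$ on $N$. Hence
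\begin{equation}
\label{eq:reflect}
\text{a subset $W\subseteq N$ is small if $\beta(W)\subseteq M$ is small,}
\end{equation}
because $W\subseteq\alpha\beta(W)+h'(D_{m-1})$.

For $x\in N$ and $r\in R$ define $x*r=\alpha(\beta(x)r)$. This pairing is $A$-balanced and right $A$-linear. For a word $u=s_1\cdots s_k$ with letters in $G$ we have $R_{\bar u}\cong R_{s_1}\otimes_A\dots\otimes_AR_{s_k}$, so there is an $A$-linear map
\[
\mu_u\colon N\otimes_AR_{\bar u}\to N\ ,\qquad x\otimes r_1\cdots r_k\mapsto(\cdots(x*r_1)\cdots)*r_k\quad(r_i\in R_{s_i})\ .
\]
For the empty word we take $x\otimes a\mapsto xa$. For a submodule $W\subseteq N$ let $W*u$ be the image of $W\otimes_AR_{\bar u}$, and put $W*S^*=\sum_{u\in S^*}W*u$. The operation $W\mapsto W*u$ preserves sums and finite generation, and $(W*u)*v=W*uv$.

If $\bar u=\bar v$, let $\Delta(u,v)$ be the image of $\mu_u-\mu_v$. Directly from the definitions,
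\begin{equation}
\label{eq:delta}
W*u\subseteq W*v+\Delta(u,v)\ ,\qquad\Delta(aub,avb)\subseteq\Delta(u,v)*b
\end{equation}
for all submodules $W$ and words $a,b$.

\begin{lemma}
\label{lem:near}
Each $\Delta(u,v)$ is small. If $m=0$ it is zero.
\end{lemma}

\begin{proof}
For $a\in A$, $r\in R_g$ and $r'\in R_{g'}$ we compute
\[
x*a-xa=-h'd(xa)\ ,\qquad (x*r)*r'-x*(rr')=-\alpha\big(h(\beta(dx)r)\,r'\big)\ .
\]
These elements lie in the finitely generated modules $h'(D_{m-1})$ and $\alpha\big(h(\beta(D_{m-1})R_g)R_{g'}\big)$, which vanish if $m=0$. Any word $u$ can be turned into the one-letter word $\bar u$ by merging adjacent letters, or by inserting $e$ if $u$ is empty. Now apply the second inclusion in \eqref{eq:delta} to each of these steps.
\end{proof}

Thus $N$ is a linear analogue of a set with a near action in the sense of \cite{Cor}.

\section{Algebraic tori and finite generation}

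The next result is where the hypothesis on $G$ enters. The proof uses a version, for the group $G$, of the canonical resolution and the \textsc{Mather} trick of \cite{HS1,HS2}.

\begin{proposition}
\label{prop:fg}
For any finite generating set $S=S\inv$ of $G$ there is a finitely generated submodule $V\subseteq N$ with $N=V*S^*$.
\end{proposition}

\begin{proof}
We first find a finitely generated $V_0$ such that $V_0*S^*$ contains $\Delta(u,v)$ for all $u,v\in S^*$ with $\bar u=\bar v$. For $m=0$ take $V_0=0$. For $m\ge1$ the group $G$ has a finite presentation as a monoid on $S$. Let $V_0$ contain $\Delta(u,v)$ for each defining relation $u=v$; this suffices by \eqref{eq:delta}. The maps $\mu_u$, $u\in S^*$, now make $\bar N=N/(V_0*S^*)$ an $R$-module. It remains to show that $\bar N$ is finitely generated over $R$, for then we obtain $V$ by adding lifts of generators to $V_0$.

Choose a free resolution $P\to\bZ$ over $\bZ G$, finitely generated in degrees $\le m+1$, with $P_0=\bZ G$ and $P_1=\bigoplus_S\bZ G$, the basis element indexed by $s$ mapping to $1-s\inv$. Make the total complex $X=C\otimes_\bZ P$ a complex of $R$-modules by
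\[
(c\otimes p)r=cr\otimes pg\qquad(r\in R_g)\ .
\]
By \eqref{eq:mult}, the map $c\otimes r\mapsto cr\otimes g$ is an $R$-linear isomorphism $C\otimes_AR\cong C\otimes_\bZ\bZ G$. So $X$ consists of projective $R$-modules. The augmentation $X\to C$ is $R$-linear. It is a quasi-isomorphism, since $P\to\bZ$ is a homotopy equivalence over $\bZ$. Hence $X$ has finite $m$-type over $R$.

Let $X^j=C\otimes_\bZ P_{\le j}$. For $2\le j\le m+1$ the quotient $X^j/X^{j-1}$ is a finite sum of $j$-fold suspensions of $C\otimes_AR\simeq D\otimes_AR$, so it has finite $(m+1)$-type over $R$. The complex $X/X^{m+1}$ vanishes in degrees $\le m+1$. By Lemma~\ref{lem:type}, $X/X^1$ has finite $(m+1)$-type, and consequently $X^1$ has finite $m$-type over $R$.

For $s\in S$ choose $1=\sum_ja_jb_j$ with $a_j\in R_s$, $b_j\in R_{s\inv}$. The map $c\otimes g\mapsto c\otimes s\inv g$ corresponds to the endomorphism $\tau_s(c\otimes r)=\sum_jca_j\otimes b_jr$ of $C\otimes_AR$. Thus $X^1$ is the mapping cone of $(\id-\tau_s)_{s\in S}$. It is homotopy equivalent to the mapping cone $Y$ of
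\[
\big(\id-(\alpha\otimes\id)\tau_s(\beta\otimes\id)\big)_{s\in S}\colon\ \bigoplus_SD\otimes_AR\longrightarrow D\otimes_AR\ .
\]
The modules $Y_i=(D_i\otimes_AR)\oplus\bigoplus_S(D_{i-1}\otimes_AR)$ are finitely generated for $i<m$. So $Y_m/dY_{m+1}$ is finitely generated over $R$ by Lemma~\ref{lem:wall}.

Map $Y_m$ onto $\bar N$ by $x\otimes r\mapsto xr$ on the first summand and by zero on the others. This map kills $dY_{m+1}$: it kills the elements $dx\otimes r$, and it sends $x\otimes r-\sum_j\alpha(\beta(x)a_j)\otimes b_jr$ to $xr-\sum_jxa_jb_jr=0$. Hence $\bar N$ is finitely generated over $R$.
\end{proof}

\section{Orbits along paths}

\begin{proposition}
\label{prop:orbit}
Let $\gamma=s_1s_2\cdots$ be a path with $H_m(C\otimes_R\R\nov\gamma)=0$. For every finitely generated submodule $V\subseteq N$, the module $\sum_{k\ge0}V*s_1\cdots s_k$ is small.
\end{proposition}

\begin{proof}
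We may assume that $V$ is generated by the class of one element $x\in D_m$. Define $c=\sum c_kz^k\in C_m\powers z$ by $c_0=\beta(x)$ and
\[
c_k=c_{k-1}-h^{\gamma_k}(dc_{k-1})=\phi^{\gamma_k}(c_{k-1})+dh^{\gamma_k}(c_{k-1})\ .
\]
Then $dc_k=\phi^{\gamma_k}(dc_{k-1})\in\beta(D_{m-1})R_{\gamma_k}$ for $k\ge1$, so $dc$ is controlled. By Lemma~\ref{lem:controlled} so is
\[
y=(1-z)c=c_0-\hat h(z\,dc)\ .
\]
As $dy=(1-z)dc$, the series $y$ represents a cycle of $C\otimes_R\R\nov\gamma$. By hypothesis $y=db+(1-z)b'$ with $b$ and $b'$ controlled. Dividing by $1-z$ in $C\powers z$ gives
\[
c=d\big((1-z)\inv b\big)+b'\ .
\]
So there is a finitely generated submodule $V'\subseteq M$ such that, in $M$, we have $c_k\in V'R_{\gamma_k}$ for all $k$. Hence $c_kR_{\gamma_k\inv}\subseteq V'$.

Put $V_k=V*s_1\cdots s_k$. We claim that $c_kR_{\gamma_k\inv}=\beta(V_k)$ in $M$. This is clear for $k=0$. By \eqref{eq:translate} and induction,
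\begin{align*}
c_kR_{\gamma_k\inv}&=\phi^{\gamma_k}(c_{k-1})R_{\gamma_k\inv}=\phi\big(c_{k-1}R_{\gamma_{k-1}\inv}R_{s_k}\big)\\
&=\beta\alpha\big(\beta(V_{k-1})R_{s_k}\big)=\beta(V_k)\ .
\end{align*}
Thus $\beta(\sum_kV_k)\subseteq V'$, and \eqref{eq:reflect} applies.
\end{proof}

\section{From trivial \textsc{Novikov} homology to finite type}
\label{sec:konig}

Assume condition (3) of Theorem~\ref{thm:precise}, so that Proposition~\ref{prop:orbit} applies to every $\gamma\in\Omega$. We show that $N$ is finitely generated in each of the three cases.

\subsection*{Case (a): arbitrary groups and rings}
Take $V$ from Proposition~\ref{prop:fg}, and let $N_k$ be the sum of the modules $V*u$ with $u\in S^*$, $|u|\le k$. The $N_k$ are finitely generated, $N_k*s\subseteq N_{k+1}$ for $s\in S$, and every small subset of $N$ lies in some $N_k$. Call a non-empty word $u\in S^*$ \emph{redundant} if $V*u\subseteq N_{|u|-1}$. A word with a redundant prefix is redundant.

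Every path $\gamma$ with letters in $S$ has a redundant prefix. If $\gamma$ is asymptotically geodesic, this follows from Proposition~\ref{prop:orbit}. Otherwise $\gamma$ contains infinitely many occurrences of a word $b$ which has the same value as a shorter word $b'\in S^*$. For a prefix of the form $ab$ we have
\[
V*ab\subseteq V*ab'+\Delta(b,b')\ .
\]
As $\Delta(b,b')$ is small, $ab$ is redundant once $a$ is long enough.

By \textsc{K\H onig}'s lemma the tree of non-redundant words is finite. So $N_k=N_{k-1}$ for all large $k$, and $N$ is finitely generated.

\subsection*{Case (b): Noetherian coefficients}
Let $H$ be the kernel of $d\colon N\to D_{m-1}$. The maps $\alpha$ and $\beta$ identify $H$ with $H_m(C)$, so $*$ restricts to an $R$-module structure on $H$. Since $A$ is right Noetherian, $N/H\subseteq D_{m-1}$ is finitely generated. Enlarge the module $V$ of Proposition~\ref{prop:fg} so that $V+H=N$. There is then a finitely generated $U\subseteq H$ with $V*s\subseteq V+U$ for all $s\in S$. It follows that $N=V+U*S^*$.

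Let $U_k=\sum_{|u|\le k}U*u$, and now call $u$ redundant if $U*u\subseteq U_{|u|-1}$. Non-geodesic words are redundant, because $U*u$ depends only on $\bar u$. For a geodesic ray $s_1s_2\cdots$ the module $\sum_kU*s_1\cdots s_k$ is small, hence finitely generated, hence contained in some $U_k$. So again every path has a redundant prefix. As before, $U*S^*$ is finitely generated, and so is $N$.

\subsection*{Case (c): almost convex series}
By Proposition~\ref{prop:fg} we have $N=V*(S_0\cup\dots\cup S_{r-1})^*$ with $V$ finitely generated. The following lemma removes the sets $S_i$ one after the other, and thereby completes the proof.

\begin{lemma}
Let $0\le i<r$ and $S'=S_{i+1}\cup\dots\cup S_{r-1}$. If $N=V*(S_i\cup S')^*$ with $V$ finitely generated, then $N=V'*(S')^*$ with $V'$ finitely generated.
\end{lemma}

\begin{proof}
Write $Q=G_i/G_{i+1}$, $\ell=\ell_i$ and $\gen W=W*(S')^*$. In this proof $\bar u$ denotes the value in $Q$ of a word $u\in S_i^*$, and we do not distinguish a letter from its value.

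\emph{Step 1: absorbing short relations.}
The set $S'$ generates $G_{i+1}$. For $t\in S'$ and $s\in S_i$ choose $t'\in(S')^*$ such that $ts$ and $st'$ have the same value in $G$. For $u,v\in S_i^*$ of length $\le K+1$ with $\bar u=\bar v$, choose $w\in(S')^*$ such that $u$ and $vw$ have the same value in $G$. Enlarge $V$ to contain the finitely many small modules $\Delta(ts,st')$ and $\Delta(u,vw)$. For all submodules $W$, and $s,u,v$ as above,
\begin{equation}
\label{eq:short}
\gen W*s\subseteq\gen{W*s+V}\ ,\qquad W*u\subseteq\gen{W*v+V}\ .
\end{equation}
The second inclusion comes from \eqref{eq:delta}. The first follows from $W*ats\subseteq W*ast'+V$ by induction on the length of words in $S'$.

\emph{Step 2: normal forms.}
Let $\sigma_e$ be the empty word. For $e\ne g\in Q$ choose $g=sg'$ as in (L2) and put $\sigma_g=s\sigma_{g'}$. Every suffix of $\sigma_g$ is again such a normal form, and each deleted letter lowers $\ell$ by at least $1$. By subadditivity of $\ell$, the word $\sigma_g$ is straight. Put
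\[
F_n=\Big\langle\sum_{\ell(g)\le n}V*\sigma_g\Big\rangle\qquad(n\ge0)\ .
\]
The inner sum is finite by (L1), so it is enough to prove that $N=F_n$ for some $n$. Iterating the first inclusion in \eqref{eq:short} gives
\begin{equation}
\label{eq:along}
\gen W*\sigma_g\subseteq\gen{W*\sigma_g}+F_{\ell(g)}\ .
\end{equation}
Write $u\sim_nv$ if $\gen{W*u}+F_n=\gen{W*v}+F_n$ for all submodules $W$. This is an equivalence relation on $S_i^*$. It implies $\sim_{n+1}$, and it is preserved by adding a common prefix. From \eqref{eq:short} and \eqref{eq:along} we obtain
\begin{equation}
\label{eq:move}
u\sigma_g\sim_{\ell(g)}v\sigma_g\qquad\text{if }\bar u=\bar v\text{ and }|u|,|v|\le K+1\ .
\end{equation}

\emph{Step 3: straightening.}
The \emph{height} of $u\in S_i^*$ is the maximum of $\ell(\bar q)$ over its suffixes $q$, including $u$ itself. We claim that
\begin{equation}
\label{eq:height}
u\sim_n\sigma_{\bar u}\ ,\text{ and hence }V*u\subseteq F_n\ ,\qquad\text{if $u$ has height }\le n\ .
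\end{equation}
We use induction on $n$. For fixed $n$, induction on $|u|$ reduces us to showing $s\sigma_{g_1}\sim_n\sigma_{g_2}$, where $s\in S_i$, $g_2=sg_1$ and $\ell(g_1),\ell(g_2)\le n$.

If $n=0$, then $g_1=g_2=e$ and \eqref{eq:move} applies. If $n\ge1$, write $\sigma_{g_j}=a_j\sigma_{g_j'}$, where $a_j$ is the first letter; for $g_j=e$ let $a_j$ be empty and $g'_j=e$. Then $\ell(g'_j)\le n-1$ and $g_2'=a_2\inv sa_1g_1'$. By (L3) there is a word $p$ of length $\le K$ such that $p\sigma_{g_1'}$ has value $g_2'$ and height $\le n-1$. By \eqref{eq:move} and the induction hypothesis,
\[
s\sigma_{g_1}=sa_1\sigma_{g_1'}\sim_na_2p\,\sigma_{g_1'}\sim_{n-1}a_2\sigma_{g_2'}=\sigma_{g_2}\ .
\]
This proves \eqref{eq:height}. Together with \eqref{eq:short} it shows that $\bigcup_nF_n$ is stable under $S_i$. The union is also stable under $S'$ and contains $V$, so it equals $N$.

\emph{Step 4: compactness.}
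Call a non-empty word $u$ redundant if $V*u\subseteq F_{|u|-1}$. By Proposition~\ref{prop:orbit} each straight ray with letters in $S_i$ has a redundant prefix. By \textsc{K\H onig}'s lemma, so do all but finitely many straight words in $S_i^*$. Thus, if $n=\ell(g)$ is large enough, then $\sigma_g=u\sigma_{g'}$ with $u$ redundant and $\ell(g')\le n-|u|$. By \eqref{eq:along},
\[
V*\sigma_g\subseteq F_{|u|-1}*\sigma_{g'}\subseteq\Big\langle\sum_{\ell(f)<|u|}V*\sigma_f\sigma_{g'}\Big\rangle+F_{n-1}\ .
\]
The words $\sigma_f\sigma_{g'}$ have height at most $\ell(f)+\ell(g')\le n-1$. So $V*\sigma_g\subseteq F_{n-1}$ by \eqref{eq:height}. Hence $F_n=F_{n-1}$ for all large $n$, and $N=F_n$ for such $n$.
\end{proof}

We record the fact about CAT(0) groups which was quoted after Definition~\ref{def:ac}.

\begin{lemma}
\label{lem:cat}
A group $Q$ acting properly and cocompactly by isometries on a proper {\rm CAT(0)} space has an almost convex length for a suitable generating set.
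\end{lemma}

\begin{proof}
Fix a point $o$, and $\delta>0$ such that each point is within $\delta$ of $Qo$. Put $\|g\|=d(o,go)$ and $S=\{g\mid\|g\|\le2\delta+1\}$. Let $\ell(e)=0$ and $\ell(g)=\lceil\|g\|\rceil+1$ for $g\ne e$; this satisfies (L1). Represent $g$ by the point $g\inv o$. Then $g'\in Sg$ exactly when the two points are within $2\delta+1$ of each other.

For (L2) take $g'=e$ if $g\in S$. Otherwise move a distance $\delta+1$ towards $o$ and pass to a nearest orbit point.

For (L3) let $\rho=\max\{\|g\|,\|\bar ug\|\}$. If $\rho\le\delta$, then $\bar u\in S$ and one letter suffices. Otherwise move both points by at most $\delta$ into the ball of radius $\rho-\delta$ about $o$, which is convex. Join them there by a segment, subdivide it into a bounded number of steps of length $\le1$, and replace the subdivision points by nearest orbit points. These lie within $\rho$ of $o$, as required.
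\end{proof}

\section{Linear forms on $\bZ^n$}

The rings $\widehat R_\chi$ are larger than the modules of rays, so acyclicity over them needs a separate argument. It adapts the pushing method of \textsc{Bieri} and \textsc{Renz} \cite{BR}; for group rings see also \cite{Sch,FGS,BG}.

\begin{proposition}
\label{prop:forms}
Let $R$ be strongly $\bZ^n$-graded, and let $C$ be a non-negative complex of projective $R$-modules, finitely generated in degrees $\le m$. If $H_i(C\otimes_R\widehat R_\chi)=0$ for all $i\le m$ and all $\chi\ne0$, then $C$ has finite $m$-type over $A=R_0$.
\end{proposition}

\begin{proof}
After adding contractible complexes we may assume that $C_i$ is free for $i\le m+1$, and still finitely generated for $i\le m$. Choose bases, and grade these modules by $\bZ^n$ with the basis elements in degree $0$. Write $|g|$ for the Euclidean norm, and $v_\chi(x)$ for the minimum of $\chi$ on the support of $x$.

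\emph{Step 1: pushing in one direction.}
Let $\chi$ have norm $1$. The complex $C\otimes_R\widehat R_\chi$ has a contraction in degrees $\le m$, given by matrices with finitely many non-zero entries. Discard from these entries all terms on which $\chi$ exceeds a sufficiently large constant. This gives an $R$-linear map $\kappa$ of chain degree $1$, zero above degree $m$, such that the matrices of $\psi=\id-d\kappa-\kappa d$ in degrees $\le m$ are supported in $\{\chi>1\}$. This condition is open in $\chi$. By compactness there are finitely many pairs $(\kappa_j,\psi_j)$ such that each form of norm $1$ is served by one of them. Let the integer $c$ bound the norms of all degrees occurring in the matrices of the $\kappa_j$, and of $d$ on $C_{\le m}$.

\emph{Step 2: pushing towards the origin.}
An $A$-linear map has \emph{propagation} $\le b$ if it sends homogeneous elements of any degree $g$ to elements supported within distance $b$ of $g$. Call it \emph{$q$-inward} if it has finite propagation and, for all but finitely many $g$, these supports lie in the ball of radius $|g|-q$ about $0$. The $q$th power of a $1$-inward map is $q$-inward.

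We construct, by induction on $i\le m$, an $A$-linear chain map $\theta\simeq\id_C$ which has finite propagation on $C_{\le m}$ and is $1$-inward on $C_{\le i}$. For $i=-1$ take the identity. Given $\theta$ for $i-1$, replace it by a power which is $(2c+2)$-inward on $C_{<i}$. Let the integer $b$ bound its propagation on $C_{\le m}$, and put $p=b+2$. For $g\ne0$ let $\chi_g=-\langle g,\,\cdot\,\rangle/|g|$, choose a pair $(\kappa_j,\psi_j)$ serving $\chi_g$, and put
\[
K_g=\kappa_j(\id+\psi_j+\dots+\psi_j^{p-1})\ ,\qquad\text{so that}\quad dK_g+K_gd=\id-\psi_j^p\ .
\]
On $C_{\le m}$ the map $K_g$ lowers $v_{\chi_g}$ by at most $c$. Define $\eta(x)=K_g\theta(x)$ for $x\in C_i$ homogeneous of degree $g\ne0$, and let $\eta$ vanish for $g=0$ and in the other chain degrees. Then $\theta'=\theta-d\eta-\eta d$ agrees with $\theta$ on $C_{<i}$ and has finite propagation, say $\le b'$, on $C_{\le m}$. For $x$ as above,
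\[
\theta'(x)=\psi_j^p\theta(x)+K_g\theta(dx)\ .
\]
The first summand has $v_{\chi_g}\ge-|g|-b+p=-|g|+2$. For large $|g|$ the support of $\theta(dx)$ lies in the ball of radius $|g|-c-2$, so the second summand has $v_{\chi_g}\ge-|g|+2$ as well. Every point $g+f$ in the support of $\theta'(x)$ therefore satisfies $\langle g,f\rangle\le-2|g|$ and $|f|\le b'$. For large $|g|$ this gives
\[
|g+f|^2\le|g|^2-4|g|+b'^2\le(|g|-1)^2\ .
\]
So $\theta'$ is $1$-inward on $C_i$, which completes the induction.

\emph{Step 3: finite type.}
Let $\theta=\id-d\lambda-\lambda d$ be $1$-inward on $C_{\le m}$. For $i\le m$ let $B_i\subseteq C_i$ be the finitely generated $A$-module of elements supported in the ball of radius $\rho$. If $\rho$ is large, then $\theta(B_i)\subseteq B_i$, and every element of $C_i$ is sent into $B_i$ by a power of $\theta$.

Suppose that $0\le i\le m$ and that $C$ has finite $(i-1)$-type over $A$. Choose $D$, $\beta$ and $N$ as in \S\ref{sec:obstruction}, with $i$ in place of $m$. Take $\rho$ so large that also $\beta(D_{i-1})\subseteq B_{i-1}$. For $y\in\beta(D_i)$ and large $q$,
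\[
y=\theta^qy+\sum_{k<q}\big(d\lambda\theta^ky+\lambda\theta^kdy\big)\ \in\ B_i+dC_{i+1}+\lambda(B_{i-1})\ .
\]
So $\beta(N)$ is small, and $N$ is finitely generated by \eqref{eq:reflect}. By Lemma~\ref{lem:wall}, $C$ has finite $i$-type. The result follows by induction on $i$.
\end{proof}

\part{Finite domination implies vanishing of \textsc{Novikov} homology}
\label{part:onlyif}

\section{The geometric series along a path}

As in \cite{Ran95,HS1,HS2}, the converse comes from summing a geometric series. No hypothesis on $G$ is needed.

\begin{proposition}
\label{prop:converse}
Let $C$ be a bounded below complex of projective $R$-modules which has finite $m$-type over $A$. Then $H_i(C\otimes_R\R\nov\gamma)=0$ for all $i\le m$ and all paths $\gamma$.
\end{proposition}

\begin{proof}
There is an $A$-linear chain map $\phi=\id-dh-hd$ such that $\phi(C_i)$ is small for $i\le m$. By Lemma~\ref{lem:controlled}, $1-z$ and $1-z\hat\phi$ are chain endomorphisms of $C\{\gamma\}$, and $z\hat h$ is a homotopy between them. Both are bijective on $C\powers z$, hence injective on $C\{\gamma\}$. So their cokernels are quasi-isomorphic to their mapping cones, and these are isomorphic.

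The cokernel of $1-z$ is $C\otimes_R\R\nov\gamma$. The cokernel of $1-z\hat\phi$ vanishes in degrees $i\le m$. Indeed, for $y\in C_i\{\gamma\}$ the series $x=\sum_{k\ge0}(z\hat\phi)^k(y)$ satisfies $x=y+z\hat\phi(x)$, and the right-hand side is controlled by Lemma~\ref{lem:controlled}(1).
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:precise} and~\ref{thm:main}]
In Theorem~\ref{thm:precise}, (1) implies (2) by Proposition~\ref{prop:converse}, (2) contains (3), and (3) implies (1) by \S\ref{sec:konig}. For Theorem~\ref{thm:main}, shift $C$ into degrees $0,\dots,m$ and use the last statement of Lemma~\ref{lem:type}. An almost convex group is covered by case (c), with the series $G\rhd\{e\}$ and word length.
\end{proof}

\section{Families of cones}

\begin{proof}[Proof of Theorem~\ref{thm:cones}]
For a lattice vector $t\in T\setminus(-T)$ and $\chi\in T^+$ there are inclusions of rings
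\[
\R\nov t\subseteq\R\nov T\subseteq\widehat R_\chi\ .
\]
A bounded acyclic complex of projective modules is contractible, and so stays acyclic under extension of scalars. (This passage from cones to linear forms is also used in \cite{HQ2}.)

Assume (2). If $C$ is finitely dominated, it becomes acyclic over each $\R\nov t$ by Proposition~\ref{prop:converse}, hence over each $\R\nov{T_j}$. If $C$ becomes acyclic over each $\R\nov{T_j}$, it does so over each $\widehat R_\chi$. It is then finitely dominated by Proposition~\ref{prop:forms} and Lemma~\ref{lem:type}. This proves (1).

Suppose that (2) fails. The non-zero forms outside $\bigcup_jT_j^+$ make up a finite union of sets defined by rational linear equations and strict inequalities. So there is a rational form $\chi$ among them. After rescaling $\chi$ and changing the basis of $\bZ^n$, we may take it to be the first coordinate. Let $R=\bZ[x_1^{\pm1},\dots,x_n^{\pm1}]$, and let $C$ be the \textsc{Koszul} complex on the displayed generators of the ideal
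\[
I=(x_1-2,\ x_2-1,\ \dots,\ x_n-1)\ .
\]
As $H_0(C)=\bZ[1/2]$, the complex $C$ is not $\bZ$-finitely dominated. Since $\chi\notin T_j^+$ and all data are rational, there is a lattice vector $t\in T_j\setminus(-T_j)$ with $\chi(t)\le0$. The element $1-2^{-\chi(t)}x^t$ lies in $I$ and is a unit of $\R\nov t$. So $I$ generates the unit ideal of the commutative ring $\R\nov{T_j}$, and $C\otimes_R\R\nov{T_j}$ is acyclic for every $j$. Thus (1) fails.

Finally, if $p\le n$, choose $t_j\in T_j\setminus(-T_j)$. These vectors either form a basis or lie in a hyperplane. In both cases some $\chi\ne0$ is non-positive on all of them, so (2) fails. On the other hand, the $n+1$ half-lines through the standard basis vectors and through $(-1,\dots,-1)$ satisfy (2).
\end{proof}

\section{The hypothesis on the group}
\label{sec:abels}

Theorem~\ref{thm:precise} is false for $m=1$ if $G$ is only assumed to be finitely generated. \textsc{Abels} \cite{Ab} constructed a finitely presented group $\Gamma$ with centre $Z\cong\bZ[1/p]$. Let $G=\Gamma/Z$ and $R=\bZ G$, and let $C$ be the cellular chain complex of the $G$-cover of a finite presentation complex of $\Gamma$. Then $H_0(C)=\bZ$ and $H_1(C)=Z$, both with trivial $G$-action. In particular $C$ does not have finite $1$-type over $\bZ$.

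Let $\gamma=s_1s_2\cdots$ be any path. The map $c\otimes\sum n_kz^k\mapsto\sum n_kc\gamma_kz^k$ is an isomorphism of complexes $C\otimes_\bZ\bZ\powers z\cong C\{\gamma\}$. As $\bZ\powers z$ is torsion-free,
\[
H_i(C\{\gamma\})=H_i(C)\otimes_\bZ\bZ\powers z\ .
\]
For $i\le1$, multiplication by $z$ on the left-hand side corresponds to $\id\otimes z$. Indeed, $c\gamma_k=cs_{k+1}\gamma_{k+1}$, and for a cycle $c$ the finitely many elements $cs_{k+1}-c$ are boundaries. So $1-z$ is bijective on $H_0$ and $H_1$. By Lemma~\ref{lem:controlled}, $H_i(C\otimes_R\R\nov\gamma)=0$ for $i\le1$ and every path $\gamma$.

\end{document}
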